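\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\mathcal G}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}

\title{\bf Morita equivalence and stable isomorphism\\ of Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Separable $C^*$-algebras are Morita equivalent exactly when they become isomorphic after tensoring with the compact operators. We prove a counterpart in Poisson geometry, with the symplectic Hilbert space $\HH$ in the role of the compact operators. Two Poisson manifolds, integrable or not, become Poisson diffeomorphic after multiplication by $\HH$ if and only if they are related by an exact Morita equivalence with contractible fibres. As applications, we describe classical Morita equivalence in terms of Poisson diffeomorphisms, and we stably classify a family of examples coming from non-integrable Lie algebroids.
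\end{abstract}

\section{Introduction}

Morita equivalence was brought from operator algebras into Poisson geometry by Xu \cite{Xu}. His definition applies only to Poisson manifolds that integrate to symplectic groupoids. One way around this restriction is to integrate to stacky groupoids \cite{TZ,BZ}, whose Morita theory was developed by Bursztyn, Noseda and Zhu \cite{BNZ}. They point to a description of Morita equivalence by infinitesimal data, to be applied to Poisson manifolds, as the next problem.

In operator algebras there is a description that involves no bimodules at all. By the theorem of Brown, Green and Rieffel \cite{BGR}, separable $C^*$-algebras $A$ and $B$ are Morita equivalent if and only if $A\otimes\mathcal K\cong B\otimes\mathcal K$. The aim of this paper is to find the Poisson version of this theorem.

The obvious candidate for $\mathcal K$ is a symplectic vector space $\C^N$, but symplectic rigidity rules it out. The unit disc $D$ and the plane are Morita equivalent in every sense, yet $D\times\C^N$ and $\C\times\C^N$ are never symplectomorphic \cite{Gr}. We use instead $\HH=\ell^2(\mathbb N;\C)$, and call two finite-dimensional Poisson manifolds $P$ and $Q$ \emph{stably isomorphic} if $P\times\HH$ and $Q\times\HH$ are Poisson diffeomorphic. Our main result (Theorem~\ref{thm:main}) determines when this happens. Write $L_P$ for the Dirac structure of $P$, $f^!$ for pullback, and $L^B$ for the gauge transform of $L$ by a closed 2-form $B$.

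\medskip\noindent
\textbf{Theorem.} \textit{For arbitrary Poisson manifolds $P$ and $Q$ the following are equivalent.}
\begin{itemize}\itshape
\item[(a)] $P\times\HH$ and $Q\times\HH$ are Poisson diffeomorphic.
\item[(b)] There are a manifold $S$, surjective submersions $p:S\to P$ and $q:S\to Q$ with contractible fibres, and a 1-form $\theta$ with $p^!L_P=(q^!L_Q)^{d\theta}$.
\item[(c)] There are a map $f:P\to Q$, transverse to the symplectic leaves, and a 1-form $\theta$ with $L_P=(f^!L_Q)^{d\theta}$, such that $f^{-1}(\mathcal O)\to\mathcal O$ is a homotopy equivalence for every leaf $\mathcal O$ of $Q$.
\end{itemize}

\noindent
In (b), $S$ may be finite-dimensional or a Hilbert manifold. We call (b) \emph{$\infty$-Morita equivalence}. It is a variant of the weak Morita equivalence of Ginzburg \cite{Gi}; see also \cite{CF,Vi}. The theorem assumes no integrability, regularity or compactness. Its conclusion (a) is an isomorphism of Poisson structures, with no gauge transformation left over. Already for $f=\id$, it says that Poisson structures that differ by an exact gauge transformation are stably isomorphic. Moser's argument does not give this: the intermediate structures need not be Poisson, and the flows need not be complete.

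The relation (b) is finer than Xu's. For example, $S^2$ is Morita equivalent to a point, and all symplectic 2-tori are Morita equivalent, whereas a product with $\HH$ remembers both the homotopy type and the symplectic class. So the literal translation of \cite{BGR} is false. Our second result (Theorem~\ref{thm:xu}) recovers the classical relation by passing to open subsets.

\medskip\noindent
\textbf{Theorem.} \textit{Let $P$ and $Q$ be integrable, with Hausdorff source-simply-connected groupoids. They are Morita equivalent if and only if, for some simply connected symplectic manifold $Z$, there are stably isomorphic open subsets of $P\times Z$ and $Q\times Z$ whose slices over all points of $P$ and $Q$ are simply connected.}

\medskip\noindent
If the source fibres are contractible and $H^2(P;\R)=0$, then Morita equivalence and stable isomorphism coincide (Proposition~\ref{prop:xu}). We do not construct a canonical stable representative of a general Morita class, and we prove nothing about stacky bibundles. As a non-integrable illustration, Section~\ref{sec:example} classifies up to stable isomorphism the duals of the Lie algebroids $A_\omega$ studied in \cite{BNZ}.

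The proof follows the scheme of Mazur's stable diffeomorphism theorem \cite{Ma} and Brown's monotone union theorem \cite{Br}. The classification of smooth Hilbert manifolds by homotopy type \cite{BK,EE} is a related precedent. The Poisson input is the normal form of Frejlich and M\u{a}rcu\c{t} \cite{FM}, together with isotopy results for Poisson transversals and their neighbourhoods that we prove below. These results control only thin tubes, which in finite dimensions cannot be enlarged. In $\HH$, non-squeezing holds under convexity and boundedness assumptions \cite{AM}, but Abbondandolo \cite{Ab} has recently squeezed a large ball into a thin cylinder. We need a stronger statement, which we prove directly: a ball can be moved into an arbitrarily small \emph{ball} by Hamiltonian flows supported in a fixed bounded set.

The paper is organized as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} collects facts about Dirac structures, Poisson transversals and submersions.
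\item Section~\ref{sec:morph} introduces a homotopy category of Poisson manifolds and identifies its isomorphisms with (b) and (c).
\item Section~\ref{sec:main} contains the main theorem.
\item Section~\ref{sec:morita} treats classical Morita equivalence and the non-integrable examples.
\item The Appendix proves the squeezing lemma.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

The letters $P$ and $Q$ denote finite-dimensional Poisson manifolds. Manifolds are Hausdorff and second countable, except possibly for the groupoids and bimodules of Section~\ref{sec:morita}. Hilbert manifolds include finite-dimensional ones. Leaves carry their own manifold topology. Simply connected spaces are nonempty and connected.

On $\HH$ we put $\lambda=\sum x_j\,dy_j$ and $\omega_\HH=d\lambda$. We regard $\C^n\subset\HH$ as the span of the first $n$ coordinates, and write $B(R)$ and $\bar B(R)$ for the open and closed balls about the origin.

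\subsection{Dirac structures}

For a Poisson manifold $(M,\pi)$ let $L_M=\{(\pi^\sharp\alpha,\alpha)\}\subset TM\oplus T^*M$ and $X_h=\pi^\sharp dh$. Signs are chosen so that a symplectic form $\omega$ gives $L_M=\{(v,\iota_v\omega)\}$. Pullbacks and gauge transforms are defined by
\[
f^!L=\{(v,f^*\beta):(f_*v,\beta)\in L\},\qquad L^B=\{(v,\alpha+\iota_vB):(v,\alpha)\in L\}.
\]
They satisfy $(gf)^!=f^!g^!$ and $f^!(L^B)=(f^!L)^{f^*B}$. A map $f:M\to N$ is \textbf{transverse} to $L$ if $f_*TM+\pr_{TN}(L)=TN$ along $f$. A local diffeomorphism $e:M\to N$ is Poisson if and only if $e^!L_N=L_M$. The product structure on $P\times\HH$ is
\begin{equation}\label{eq:product}
L_{P\times\HH}=(\pr^!L_P)^{d\lambda}.
\end{equation}

The next two lemmas are standard in finite dimensions \cite{Me,FM}. We recall the proofs, which also work in Hilbert space.

\begin{lemma}\label{lem:flow}
Let $L=(\pr^!L_P)^B$, with $B$ closed, on an open subset of the product of $P$ with a Hilbert space. Let $(X_t,\alpha_t)$ be a time-dependent section of $L$, and let $\phi_t$ be the flow of $X_t$. Where the flow is defined, $\phi_t^!L=L^{d\nu_t}$ with $\nu_t=\int_0^t\phi_s^*\alpha_s\,ds$.
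\end{lemma}

\begin{proof}
A section $(Y,\beta)$ of $L$ gives a section of $(\phi_t^!L)^{-d\nu_t}$ by pullback and gauge transformation. The $t$-derivative of this section is obtained in the same way from the Courant bracket $([X_t,Y],\mathcal L_{X_t}\beta-\iota_Yd\alpha_t)$, which lies in $L$. So the subbundle $(\phi_t^!L)^{-d\nu_t}$ is independent of $t$.
\end{proof}

\begin{lemma}\label{lem:moser}
Let $L=L_{P\times\HH}$, and let $\mu$ be a 1-form near $P\times0$ that vanishes along $P\times0$ together with its first derivatives. There is a diffeomorphism $n$ between neighbourhoods of $P\times0$, fixing $P\times 0$ pointwise, with $n^!(L^{d\mu})=L$. It depends smoothly on parameters and is the identity if $\mu=0$.
\end{lemma}

\begin{proof}
Near $P\times0$, the structure $L^{t\,d\mu}$ is the graph of a bivector $\pi_t$ for all $t\in[0,1]$. The vector field $X_t=-\pi_t^\sharp\mu$ vanishes on $P\times0$, so its time-one map $n$ exists nearby. Since $(X_t,-\mu-t\iota_{X_t}d\mu)\in L$, Lemma~\ref{lem:flow} gives $n^!L=L^{-n^*d\mu}$.
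\end{proof}

\subsection{Poisson transversals}

An embedding $i:N\to M$ into a finite-dimensional Poisson manifold is a \textbf{Poisson transversal} if it is transverse to $L_M$ and $i^!L_M$ is the graph $L_N$ of a Poisson structure. Equivalently, $TM|_N=TN\oplus E$, where $E=\pi^\sharp(TN^\circ)$. The bundle $E$ is then symplectic.

\begin{theorem}[{\cite[Thm.~1]{FM}}]\label{thm:FM}
Let $r:E\to N$ be the projection. A neighbourhood of $N$ in $M$ is Poisson diffeomorphic, by a map extending $\id_N$, to a neighbourhood of the zero section of $E$ with a structure $(r^!L_N)^\sigma$. Here $\sigma$ is a closed 2-form which, along the zero section, has kernel $TN$ and equals the symplectic form of $E$.
\end{theorem}

\subsection{Submersions with contractible fibres}

Hilbert manifolds have the homotopy type of CW complexes, so we need not distinguish weak from genuine homotopy equivalences between them.

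\begin{lemma}\label{lem:lift}
Let $q:S\to Q$ be a surjective submersion from a Hilbert manifold, with contractible fibres, and let $M$ be finite-dimensional. Every smooth map $M\to Q$ has a smooth lift to $S$. Every smooth homotopy $M\times[0,1]\to Q$ that is stationary near its ends has a smooth lift with prescribed ends.
\end{lemma}

\begin{proof}
Lift short geodesics of $Q$ along a horizontal distribution for $q$. This gives a smooth map $\Lambda(s,y)\in S$, defined near the graph of $q$, with $q\Lambda(s,y)=y$ and $\Lambda(s,q(s))=s$. Thus $q$ is a Serre microfibration. A Serre microfibration with weakly contractible fibres is a Serre fibration \cite[Lem.~2.2]{We}, so the required lifts exist as continuous maps. If $k'$ is a close smooth approximation of a continuous lift of $k$, then $\Lambda(k',k)$ is a smooth lift. For homotopies, approximate relative to a neighbourhood of the ends.
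\end{proof}

\section{Morphisms and \texorpdfstring{$\infty$}{infinity}-Morita equivalence}\label{sec:morph}

\subsection{The homotopy category}

The following is the exact version of the category of Dirac manifolds used in \cite{Vi}. For related homotopies of Lie algebroid morphisms see \cite{BP,JM}.

\begin{definition}
A \textbf{morphism} $(M,L_M)\to(N,L_N)$ of Dirac manifolds is a pair $(f,\theta)$, where $f:M\to N$ is transverse to $L_N$ and $\theta\in\Omega^1(M)$ satisfies $L_M=(f^!L_N)^{d\theta}$. Composition is given by $(g,\eta)(f,\theta)=(gf,\theta+f^*\eta)$. For finite-dimensional $M$, a \textbf{homotopy} is a morphism $(M\times[0,1],\pr^!L_M)\to(N,L_N)$.
\end{definition}

After reparametrization a homotopy is stationary near its ends. So homotopy is an equivalence relation, and it is compatible with composition. We write $[M,N]$ for the set of homotopy classes, and often abbreviate $(f,\theta)$ to $f$.

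For example, the morphisms
\[
\rho=(\pr,\lambda):P\times\C^n\to P,\qquad \zeta=(x\mapsto(x,0),\,0):P\to P\times\C^n
\]
are inverse homotopy equivalences. Indeed $\rho\zeta=\id$, and $F(x,z,t)=(x,tz)$ with the form $\lambda-F^*\lambda$ is a homotopy from $\zeta\rho$ to $\id$.

\begin{definition}
An \textbf{$\infty$-Morita equivalence} between $P$ and $Q$ consists of a Hilbert manifold $S$, surjective submersions $p:S\to P$ and $q:S\to Q$ with contractible fibres, and $\theta\in\Omega^1(S)$ such that $p^!L_P=(q^!L_Q)^{d\theta}$.

A morphism $f:P\to Q$ is a \textbf{leafwise equivalence} if $f^{-1}(\mathcal O)=P\times_Q\mathcal O\to\mathcal O$ is a homotopy equivalence for every leaf $\mathcal O$ of $Q$.
\end{definition}

\begin{proposition}\label{prop:whitehead}
The following are equivalent.
\begin{itemize}
\item[(i)] $P$ and $Q$ are $\infty$-Morita equivalent.
\item[(ii)] There are morphisms $f:P\to Q$ and $g:Q\to P$ that are inverse up to homotopy.
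\item[(iii)] There is a leafwise equivalence $P\to Q$.
\end{itemize}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Give $S$ the Dirac structure $p^!L_P$, so that $(p,0)$ and $(q,\theta)$ are morphisms. If $(k,\kappa):M\to Q$ is a morphism and $\tilde k$ is any lift of $k$, then $(\tilde k,\kappa-\tilde k^*\theta)$ is a morphism lifting $(k,\kappa)$. Apply this to maps and to homotopies. By Lemma~\ref{lem:lift}, $[M,S]\to[M,Q]$ is bijective for finite-dimensional $M$. The same holds for $[M,S]\to[M,P]$. These bijections are natural in $M$, so (ii) follows from the Yoneda lemma.

(ii)$\Rightarrow$(iii). Morphisms map leaves smoothly into leaves. In particular, the homotopies from $gf$ and $fg$ to the identities preserve each leaf. So $f$ induces a bijection between the sets of leaves, and homotopy equivalences between corresponding leaves.

(iii)$\Rightarrow$(i). Choose 1-forms $\alpha_1,\dots,\alpha_r$ spanning $T^*Q$ at each point. Rescale them so that the vector fields $X_j=\pi^\sharp\alpha_j$ are bounded for a complete metric. For $c$ in the Hilbert space $\mathcal C=W^{1,2}([0,1],\R^r)$, let $\phi^c_t$ be the flow of $\sum c_j(t)X_j$. It exists for $t\in[0,1]$ and preserves each leaf. Put
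\[
S=P\times\mathcal C,\qquad p(x,c)=x,\qquad q(x,c)=\phi_1^c(f(x)).
\]
Apply Lemma~\ref{lem:flow} to the section $\sum c_j(t)(X_j,\alpha_j)$ of $\pr^!L_Q$ on $Q\times\mathcal C$, and pull back by $f\times\id$. This shows that $q^!L_Q$ is an exact gauge transform of $p^!f^!L_Q$, hence of $p^!L_P$.

The derivative of $q$ in a direction $c'\in\mathcal C$ is
\[
\int_0^1\sum_j c_j'(t)\,\big(\phi_1^c(\phi_t^c)^{-1}\big)_*X_j\,dt .
\]
A covector annihilating all these vectors annihilates each $(\phi_1^c(\phi_t^c)^{-1})_*X_j$. Taking $t=1$, it annihilates the leaf. As $\phi_1^c\circ f$ is transverse to the leaves, $q$ is a submersion.

Let $y$ lie in the leaf $\mathcal O$. Let $\Omega$ be the space of pairs $(x,\gamma)$, where $x\in f^{-1}(\mathcal O)$ and $\gamma$ is a $W^{2,2}$-path in $\mathcal O$ from $f(x)$ to $y$. This space is weakly equivalent to the homotopy fibre of $f^{-1}(\mathcal O)\to\mathcal O$, so it is weakly contractible. Taking trajectories defines a map $q^{-1}(y)\to\Omega$ with convex fibres. It has a continuous section, given by the pointwise least-norm solution of $\sum c_j(t)X_j=\dot\gamma(t)$. So it is a homotopy equivalence, and $q^{-1}(y)$ is contractible.
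\end{proof}

\subsection{Morphisms as Poisson transversals}

A \textbf{model} of a morphism $f:P\to Q$ is an embedding $i:P\times\C^n\to Q\times\C^N$ such that $(i,0)$ is a morphism and $\rho\circ(i,0)=f\circ\rho$. A model is a Poisson transversal inducing the given structure on $P\times\C^n$. Restricting a model to $P\times0$, or increasing $N$, gives another model.

Models exist for every $n$. To see this, write $f\circ\rho=(k,\kappa)$ and choose an embedding $b:P\times\C^n\to\R^N$. Then $\kappa=\sum a_j\,db_j$ for suitable functions $a_j$. The map $u=a+\sqrt{-1}\,b$ satisfies $u^*\lambda=\kappa$, so $i=(k,u)$ is a model.

\begin{lemma}\label{lem:isotopy}
Let $i:P\to Q\times\C^n$ and $j:Q\times\C^n\to P\times\C^N$ be models of $f$ and $g$, where $gf$ is homotopic to the identity. Let $K\subset P$ be compact. After increasing $N$, there is a compactly supported time-dependent Hamiltonian on $P\times\C^N$ whose time-one map sends $(x,0)$ to $ji(x)$ for all $x$ near $K$.
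\end{lemma}

\begin{proof}
We have $\rho\circ(ji,0)=gf$, and $\rho$ is a homotopy equivalence. So there is a homotopy $(F,\Theta)$ from $\zeta$ to $(ji,0)$. We may assume that it is stationary for $t\notin[\frac13,\frac23]$, and then $\Theta=0$ there.

Choose an embedding $b:P\times[0,1]\to\R^m$ and write $\Theta=\sum a_l\,db_l$, with $a_l=0$ for $t\notin[\frac13,\frac23]$. Let $\chi(t)$ equal $1$ near $[\frac13,\frac23]$ and $0$ near the ends. Then $u=a+\sqrt{-1}\,\chi b$ satisfies $u^*\lambda=\Theta$. Hence $G=(F,u)$ satisfies
\[
G^!L_{P\times\C^{N+m}}=\pr^!L_P .
\]
Each $G_t$ is an embedding: if $\chi(t)\ne0$ then $u_t$ is one, and otherwise $F_t$ is $\zeta$ or $ji$. Also, $G_t$ is transverse to the leaves, because $G$ is transverse and $\partial_tG$ is tangent to them.

Since $(\partial_t,0)\in\pr^!L_P$, there are covectors $\beta(x,t)$ at $G(x,t)$ with $\pi^\sharp\beta=\partial_tG$ and $G^*\beta=0$. By transversality, $\pi^\sharp$ is injective on the conormal bundle of $G_t(P)$, so $\beta$ is unique and smooth. Choose a compactly supported $h_t$ such that $h_t=0$ and $dh_t=\beta(x,t)$ at $G(x,t)$, for $x$ near $K$. For these $x$, the curves $t\mapsto G(x,t)$ are trajectories of $X_{h_t}$.
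\end{proof}

\section{Stable isomorphism}\label{sec:main}

\subsection{The main theorem: characterization of stable isomorphism}

\begin{theorem}\label{thm:main}
For Poisson manifolds $P$ and $Q$ the following are equivalent.
\begin{itemize}
\item[(a)] $P\times\HH$ and $Q\times\HH$ are Poisson diffeomorphic.
\item[(b)] $P$ and $Q$ are $\infty$-Morita equivalent.
\item[(c)] There is a leafwise equivalence $P\to Q$.
\end{itemize}
Moreover, given a homotopy equivalence $f:P\to Q$ and a compact set $K\subset P$, there is a Poisson diffeomorphism $\Xi$ as in (a) with $\pr_Q\,\Xi(x,0)=f(x)$ for $x\in K$.
\end{theorem}

Put $X=P\times\HH$ and $Y=Q\times\HH$. A subset of $X$ is \textbf{bounded} if it lies in some $K\times B(R)$ with $K$ compact. Let $\G(X)$ be the group of Poisson diffeomorphisms of $X$ that equal the identity outside a bounded set. Its elements preserve boundedness.

Let $U\subset X$ be open. A Poisson diffeomorphism $e$ from $U$ onto an open subset of $Y$ is \textbf{tame} if $e(U)$ is bounded, and $e(C)$ is closed in $Y$ whenever $C\subset U$ is closed in $X$. Compositions of tame embeddings are tame.

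The proof rests on two lemmas, proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:exist}
Let $i:P\times\C^n\to Q\times\C^N$ be a model and let $A\subset X$ be bounded. There is a tame embedding $e:U\to Y$ with $A\subset U$ and $e=i$ on $U\cap(P\times\C^n)$.
\end{lemma}

\begin{lemma}\label{lem:extend}
Let $K,K'\subset P$ be compact with $K\subset\operatorname{int}K'$. Let $e:U\to X$ be tame, with $K'\times\bar B(6R)\subset U$. Suppose that $e(x,0)=ji(x)$ for $x\in K'$, with $i$ and $j$ as in Lemma~\ref{lem:isotopy}. Then $e$ agrees on $K\times B(R)$ with an element of $\G(X)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (b) and (c) are equivalent by Proposition~\ref{prop:whitehead}. If $\Xi$ is as in (a), then by \eqref{eq:product} the maps $\pr_P$ and $\pr_Q\Xi$ make $S=X$ an $\infty$-Morita equivalence. It remains to construct $\Xi$ from morphisms $f$ and $g$ that are inverse up to homotopy.

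Let $A\subset X$ be bounded and open. Call an embedding $\varphi:A\to Y$ \emph{admissible} if $\varphi=\Psi a\Phi|_A$, where $\Phi\in\G(X)$, $\Psi\in\G(Y)$, and for some $R>0$ and compact sets $K\subset\operatorname{int}K'$:
\begin{enumerate}
\item $\Phi(A)\subset K\times B(R)$;
\item $a$ is tame, and its domain contains $K'\times\bar B(6R)$;
\item $a$ agrees on $K'\times0$ with a model $i:P\to Q\times\C^n$ of $f$.
\end{enumerate}
Admissible embeddings from $Y$ to $X$ are defined in the same way, using $g$.

\smallskip\noindent
\textbf{Claim:} If $\varphi:A\to Y$ is admissible and $A'\supset\varphi(A)$ is bounded and open, there is an admissible $\psi:A'\to X$ with $\psi\varphi=\id_A$.
\smallskip

Choose $R_1$ and compact sets $K_1\subset\operatorname{int}K_1'$ in $Q$ with $\Psi^{-1}(A')\subset K_1\times B(R_1)$. Choose a model $j$ of $g$ defined on $Q\times\C^n$. Lemma~\ref{lem:exist} gives a tame embedding $b$ into $X$ whose domain contains both the image of $a$ and $K_1'\times\bar B(6R_1)$, and which agrees with $j$ wherever both are defined. Then $ba$ is tame and equals $ji$ on $K'\times0$. By Lemma~\ref{lem:extend}, it agrees on $K\times B(R)$ with some $\Gamma\in\G(X)$. Put
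\[
\psi=(\Phi^{-1}\Gamma^{-1})\,b\,\Psi^{-1}|_{A'} .
\]
This embedding is admissible, and $\psi\varphi=\Phi^{-1}\Gamma^{-1}ba\,\Phi=\id$ on $A$. The claim is proved, and it also holds with $X$ and $Y$ interchanged.

By Lemma~\ref{lem:exist} there is an admissible $\varphi_1:A_1\to Y$ that agrees with a model of $f$ on the given set $K\times0$. Applying the claim in the two directions alternately gives admissible embeddings $\varphi_k:A_k\to Y$ and $\psi_k:A_k'\to X$ with
\[
\psi_k\varphi_k=\id_{A_k},\qquad \varphi_{k+1}\psi_k=\id_{A_k'} .
\]
We choose the domains so that they exhaust $X$ and $Y$. The two identities imply that $\varphi_{k+1}$ extends $\varphi_k$ and that $\psi_{k+1}$ extends $\psi_k$. The unions of the two sequences are mutually inverse Poisson diffeomorphisms.
\end{proof}

\subsection{Proofs of the lemmas}\label{sec:lemmas}

Both lemmas reduce to statements about germs by means of the following result, which is proved in the Appendix. It is essential that the radius $6R$ does not depend on $\delta$.

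\begin{lemma}\label{lem:squeeze}
For all $R,\delta>0$ there are smooth functions $h_1,\dots,h_m$ on $\HH$, supported in $\bar B(6R)$ and with complete Hamiltonian flows, such that the composite $\sigma$ of their time-one maps satisfies $\sigma(0)=0$ and $\sigma(\bar B(R))\subset B(\delta)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Let $M=P\times\C^n$ and $\HH_n=(\C^n)^\perp$, so that $X=M\times\HH_n$. Let $E$ be the symplectic normal bundle of $i$. By Theorem~\ref{thm:FM}, a neighbourhood of $i(M)$ in $Y=Q\times\C^N\times\HH_N$ is identified with a neighbourhood of the zero section of $E\oplus(M\times\HH_N)$.

Give $E$ a compatible Hermitian structure, and choose $E'$ such that $E\oplus E'$ is trivial of positive rank. Then $M\times\HH_N\cong\ell^2(E)\oplus\ell^2(E')$ and $E\oplus\ell^2(E)\cong\ell^2(E)$. This gives a smooth unitary isomorphism $E\oplus(M\times\HH_N)\cong M\times\HH_n$.

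Under these identifications, the Poisson structure of $Y$ becomes $(\pr^!L_M)^\Omega$ near $M\times0$, where $\Omega$ is closed and equals $\omega_\HH$ at the points of $M\times 0$. The radial homotopy formula gives $\Omega-\omega_\HH=d\mu$, with $\mu$ vanishing to second order along $M\times0$. By Lemma~\ref{lem:moser}, $i$ therefore extends to a Poisson diffeomorphism $\gamma$ from a neighbourhood $W_0$ of $M\times0$ in $X$ onto an open subset of $Y$.

Choose a compact set $C\subset M$ and a radius $R$ with $A\subset C\times B(R)$, the ball being taken in $\HH_n$. Choose a bounded open neighbourhood of $i(C)$ whose closure in $Y$ lies in $\gamma(W_0)$, and let $W$ be its preimage. Then $\gamma|_W$ is tame, and $W\supset C\times B(\delta)$ for some $\delta>0$. Take $\sigma$ from Lemma~\ref{lem:squeeze}, applied to $\HH_n$. The required embedding is $e=\gamma\circ(\id_M\times\sigma)$, with domain $U=(\id_M\times\sigma)^{-1}(W)$.
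\end{proof}

For Lemma~\ref{lem:extend} we need a uniqueness statement for germs. We will use the following observation. A smooth time-dependent Hamiltonian defined near a compact subset of $X$ can be cut off in so small a tube that its vector field is bounded. Its flow then exists for $t\in[0,1]$ and lies in $\G(X)$.

\begin{lemma}\label{lem:germ}
Let $O\subset P$ be open and $K\subset O$ compact. Let $e$ be a Poisson diffeomorphism between neighbourhoods of $O\times0$ in $X$ that fixes $O\times0$ pointwise. Then $e$ agrees near $K\times0$ with an element of $\G(X)$.
\end{lemma}

\begin{proof}
We shrink $O$ around $K$ whenever necessary.

\textbf{Step 1:} Along $O\times0$, the derivative of $e$ fixes $TO$ and preserves $\pi^\sharp(TO^\circ)=\HH$. So it equals $\id\oplus A(x)$ for a smooth map $A:O\to\mathrm{Sp}(\HH)$. This group is contractible, by polar decomposition and Kuiper's theorem \cite{Ku}. Choose a smooth homotopy $A_t$ from $\id$ to $A$, and let $q_t(x,z)$ be the quadratic form in $z$ that generates $A_t(x)$. The $P$-component of $X_{q_t}$ is quadratic in $z$. So the flow of $q_t$ fixes $O\times0$ and has derivative $\id\oplus A_t$ there. Cutting off $q_t$ and composing with the inverse of its time-one map, we may assume that $A=\id$.

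\textbf{Step 2:} We join $e$ to the identity through Poisson germs. Write $e=(k,v)$, so that $v(x,z)=z+O(\|z\|^2)$. By \eqref{eq:product}, the condition that $e$ is Poisson reads
\begin{equation}\label{eq:k}
k^!L_P=(\pr^!L_P)^{d\vartheta},\qquad \vartheta=\lambda-v^*\lambda=O(\|z\|^2).
\end{equation}
Put $m_s(x,z)=(x,sz)$, $v_s=s^{-1}v\circ m_s$ and $e_s=(k\circ m_s,v_s)$. This family extends smoothly to $s=0$, with $e_0=\id$ and $e_1=e$. Each $e_s$ is tangent to the identity along $O\times0$. Pulling back \eqref{eq:k} by $m_s$ gives
\[
e_s^!L_X=L_X^{\,d\mu_s},\qquad \mu_s=m_s^*\vartheta+v_s^*\lambda-\lambda .
\]
Here $\mu_s=O(\|z\|^2)$ and $\mu_0=\mu_1=0$. Let $n_s$ be given by Lemma~\ref{lem:moser}. Then $e_sn_s$ is a smooth path of Poisson germs from $\id$ to $e$, all fixing $O\times0$. By compactness, its generating vector field $W_s$ is defined on a tube $O\times B(\delta)$ for all $s$.

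\textbf{Step 3:} We show that $W=W_s$ is Hamiltonian. It is a Poisson vector field vanishing on $O\times0$. Brackets of linear functions on $\HH$ are constant, so the $\HH$-component of $W$ is symplectic on each $\{x\}\times B(\delta)$. Let $h(x,\cdot)$ be its Hamiltonian, normalized by $h(x,0)=0$.

The vector field $W'=W-X_h$ is Poisson, has no $\HH$-component, and vanishes on $O\times0$. For $u\in C^\infty(O)$ and a linear function $\ell$ on $\HH$,
\[
0=W'\{u,\ell\}=\{W'u,\ell\}.
\]
So $W'u$ is independent of $z$, and hence zero. Thus $W_s=X_{h_s}$. Cutting off $h_s$ near $K\times0$ gives the required element of $\G(X)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
Multiply the Hamiltonian of Lemma~\ref{lem:isotopy} by a cutoff function on $(\C^N)^\perp$. Its time-one map $\Phi_1\in\G(X)$ satisfies $\Phi_1(x,0)=e(x,0)$ for $x$ near $K$. Applying Lemma~\ref{lem:germ} to $\Phi_1^{-1}e$, we find $\Phi_0\in\G(X)$ and $\delta>0$ with
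\[
e=\Phi_0\quad\text{on }K\times B(\delta).
\]

Take $h_1,\dots,h_m$ from Lemma~\ref{lem:squeeze} for these $R$ and $\delta$. Let $\chi\in C^\infty(P)$ be supported in $K'$ and equal to $1$ near $K$. The functions $\chi(x)$ and $h_l(z)$ Poisson commute and have complete flows. So their product has a complete flow, namely that of $h_l$ for time $t\chi$ followed by that of $\chi$ for time $th_l$. Let $\tilde\sigma$ be the composite of the time-one maps of the functions $\chi h_l$. It is the identity outside $C=K'\times\bar B(6R)$, and it maps $K\times B(R)$ into $K\times B(\delta)$.

Since $e$ is tame, $e(C)$ is closed and bounded. Hence $e\tilde\sigma e^{-1}$ extends by the identity to an element $\Sigma\in\G(X)$. On $K\times B(R)$ we obtain
\[
e=\Sigma^{-1}e\,\tilde\sigma=\Sigma^{-1}\Phi_0\,\tilde\sigma,
\]
and the right-hand side belongs to $\G(X)$.
\end{proof}

\section{Morita equivalence of Poisson manifolds}\label{sec:morita}

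\subsection{Comparison with classical Morita equivalence}

We first treat correspondences with arbitrary fibres and an arbitrary closed 2-form. No integrability is needed for this. The \emph{slice} of $U\subset P\times Z$ over $x\in P$ is $\{z:(x,z)\in U\}$.

\begin{proposition}\label{prop:open}
Let $S$ be finite-dimensional, and let $p:S\to P$ and $q:S\to Q$ be surjective submersions with $p^!L_P=(q^!L_Q)^B$ for a closed 2-form $B$. There are a simply connected symplectic manifold $Z$ and stably isomorphic open sets $U\subset P\times Z$ and $V\subset Q\times Z$ whose slices are homotopy equivalent to the fibres of $p$ and $q$, respectively.
\end{proposition}

\begin{proof}
Attach countably many cells of dimensions $1$ and $2$ to make $S$ simply connected. The class $[B]$ extends to the resulting complex, which is homotopy equivalent to a manifold $W$. Let $Z_0=T^*W$, with its canonical form twisted by a representative of the extended class. Then there is a smooth map $w:S\to Z_0$ with $w^*\omega_{Z_0}-B$ exact.

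Choose a point $z_0\in Z_0$ and an embedding $b:S\to\R^m\subset\C^m$, and put $Z=Z_0\times\C^m$. Consider the embeddings
\[
j_P=(p,z_0,b):S\to P\times Z,\qquad j_Q=(q,w,b):S\to Q\times Z .
\]
Let $U$ and $V$ be tubular neighbourhoods of their images, taken fibrewise over $P$ and $Q$. Their slices are vector bundles over the fibres of $p$ and $q$.

Give $S$ the Dirac structure $p^!L_P$. The form $\omega_Z$ is exact on $U$, because it pulls back to zero under $j_P$. So the projection $r:U\to S$ underlies a morphism. So does $j_Q:S\to V$, by the choice of $w$. The leaves of $U$ and of $V$ are vector bundles over the leaves of $S$. Hence $j_Qr$ is a leafwise equivalence, and Theorem~\ref{thm:main} applies.
\end{proof}

For integrable $P$, let $\Sigma(P)$ be the source-simply-connected symplectic groupoid. Recall that $P$ and $Q$ are \textbf{Morita equivalent} if there is a symplectic biprincipal $\Sigma(P)$-$\Sigma(Q)$-bibundle $(S,\Omega)$, called a \emph{Morita bimodule}. We use two standard facts \cite{Xu,CF,FM}.
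\begin{itemize}
\item[(M1)] The moment maps of a Morita bimodule satisfy $p^!L_P=(q^!L_Q)^\Omega$, and their fibres are diffeomorphic to source fibres. If the groupoids are Hausdorff, so is $S$.
\item[(M2)] Let $N$ be a Poisson transversal, for instance an open subset, that meets every leaf of an integrable Poisson manifold $M$. Then $\Sigma(M)|_N$ is a symplectic groupoid integrating $N$. If its source fibres are simply connected, then $t^{-1}(N)\subset\Sigma(M)$ is a Morita bimodule between $N$ and $M$.
\end{itemize}

\begin{proposition}\label{prop:xu}\
\begin{itemize}
\item[(a)] If $P$ and $Q$ are stably isomorphic and $Q$ is integrable, then $P$ is integrable and Morita equivalent to $Q$.
\item[(b)] Suppose that $\Sigma(P)$ and $\Sigma(Q)$ are Hausdorff with contractible source fibres. Then $P$ and $Q$ are stably isomorphic if and only if there is a Morita bimodule with exact symplectic form. If $H^2(P;\R)=0$, every Morita bimodule has this property.
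\end{itemize}
\end{proposition}

\begin{proof}
(a) A model of a leafwise equivalence embeds $P$ as a Poisson transversal in $M=Q\times\C^N$, in such a way that $P\cap\mathcal O\to\mathcal O$ is a homotopy equivalence for each leaf $\mathcal O$. A source fibre of $\Sigma(M)$ is a principal bundle over a leaf $\mathcal O$. The corresponding source fibre of $\Sigma(M)|_P$ is its restriction to $P\cap\mathcal O$, so it is simply connected too. Now apply (M2).

(b) An exact bimodule is an $\infty$-Morita equivalence by (M1). Conversely, in the proof of (a) the source fibres of $\Sigma(M)$ are now contractible. By Lemma~\ref{lem:lift}, $\Sigma(M)$ is homotopy equivalent to its unit section, which is Lagrangian. So its symplectic form is exact, and so is that of $t^{-1}(P)$. Finally, every bimodule is homotopy equivalent to $P$, again by Lemma~\ref{lem:lift}.
\end{proof}

\begin{theorem}\label{thm:xu}
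Let $P$ and $Q$ be integrable, with $\Sigma(P)$ and $\Sigma(Q)$ Hausdorff. They are Morita equivalent if and only if there are a simply connected symplectic manifold $Z$ and open sets $U\subset P\times Z$ and $V\subset Q\times Z$, all of whose slices are simply connected, such that $U\times\HH$ and $V\times\HH$ are Poisson diffeomorphic.
\end{theorem}

\begin{proof}
The condition is necessary by (M1) and Proposition~\ref{prop:open}.

For the converse, note that $\Sigma(P\times Z)$ is the product of $\Sigma(P)$ with the pair groupoid of $Z$. A source fibre of its restriction to $U$ submerses onto a source fibre of $\Sigma(P)$, and the fibres of this submersion are slices of $U$. A submersion with simply connected fibres has simply connected homotopy fibres \cite[Prop.~2.6]{GRW}. So the restricted source fibres are simply connected. By (M2), both $U$ and $P\times\{z\}$ are Morita equivalent to $P\times Z$. Thus $U$ is Morita equivalent to $P$, and likewise $V$ to $Q$. By Proposition~\ref{prop:xu}(a), $U$ and $V$ are Morita equivalent.
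\end{proof}

\subsection{A family of non-integrable examples}\label{sec:example}

Let $\omega$ be a closed 2-form on a connected manifold $M$, and let $A_\omega=TM\oplus\R$ be the associated transitive Lie algebroid. Up to sign conventions, its dual is the Poisson manifold
\[
P_\omega=T^*M\times\R,\qquad\text{with leaves }\ (T^*M\times\{t\},\ d\lambda_{\mathrm{can}}+t\omega).
\]
It is not integrable when the spherical periods of $\omega$ are dense in $\R$ \cite{CF}. For simply connected $M$, the Morita class of the stacky groupoid attached to $A_\omega$ in \cite{BNZ} depends only on the group of periods. Stable isomorphism retains the following data.

\begin{proposition}
$P_\omega$ and $P_{\omega'}$ are stably isomorphic if and only if there are a homotopy equivalence $f:M\to M'$ and a constant $c\ne0$ with $f^*[\omega']=c\,[\omega]$.
\end{proposition}

\begin{proof}
Given a smooth such $f$, write $\omega-c^{-1}f^*\omega'=d\kappa$. The map $(\xi_x,t)\mapsto(0_{f(x)},t/c)$ is transverse to the leaves. Comparing leafwise forms shows that it is a morphism with $\theta=\lambda_{\mathrm{can}}+t\kappa$. It is a leafwise equivalence, so Theorem~\ref{thm:main} applies.

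Conversely, a leafwise equivalence maps the leaf over $t$ to the leaf over $\phi(t)$, for some bijection $\phi$ of $\R$. The resulting homotopy equivalences $M\to M'$ depend continuously on $t$, so they lie in a single homotopy class $f$. We have $t[\omega]=\phi(t)f^*[\omega']$ for all $t$. Now choose $t$ with $t\,\phi(t)\neq0$.
\end{proof}

\appendix
\section{Proof of the squeezing lemma}

We first use a small variable $y$ to shrink a large variable $v$. The idea is related to the use of positive contractible loops for contact squeezing in \cite{EKP}. Here it is implemented by the logarithm of the bilateral shift. Hamilton's equations read $\dot z=-i\nabla h$.

\begin{lemma}\label{lem:cat}
Let $V$ and $Y$ be infinite-dimensional separable complex Hilbert spaces, and let $0<a<b$. For all sufficiently small $\varepsilon>0$ there is a finite list of smooth functions on $V\times Y$, with differentials bounded on bounded sets, such that:
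\begin{itemize}
\item[(i)] each function Poisson commutes with $\|v\|^2$ at the points where $\|v\|\le a/4$ or $\|v\|\ge2b$, and with $\|y\|^2$ at the points where $\|y\|\ge\varepsilon/2$;
\item[(ii)] the composite of their time-one maps sends $\{\|v\|\le b,\ \|y\|\le\varepsilon\}$ into $\{\|v\|\le a,\ \|y\|\le\varepsilon\}$.
\end{itemize}
\end{lemma}

By (i) the trajectories are bounded, so the flows are complete.

\begin{proof}
Let $W$ be an infinite-dimensional separable Hilbert space, and identify
\[
Y=\bigoplus_{j\le0}W\ \oplus\ \bigoplus_{j\ge1}V\otimes W .
\]
Write $y_0$ for the component of $y$ with $j=0$, and $y_+$ for its part with $j\ge1$. For a unit vector $u\in V$, let $J_u:\ell^2(\mathbb Z;W)\to Y$ be the isometry that is the identity for $j\le0$ and is $w\mapsto u\otimes w$ for $j\ge1$.

Write the shift $j\mapsto j+1$ of $\ell^2(\mathbb Z;W)$ as $e^{iD}$, with $D$ bounded and self-adjoint, and put $A_u=J_uDJ_u^*$. Then $e^{iA_u}$ is the shift on the range of $J_u$. It is the identity on the orthogonal complement of that range, which lies in the part $j\geq1$. Hence
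\begin{equation}\label{eq:shift}
\|(e^{iA_u}y)_+\|^2=\|y_+\|^2+\|y_0\|^2 .
\end{equation}

Let $\varrho$ be a smooth function supported in $(a/4,2b)$ and equal to $1$ on $[a/3,3b/2]$. Fix a conjugation $v\mapsto\bar v$ of $V$, and define
\[
k(v,y)=-\tfrac12\varrho(\|v\|)\,\langle A_{v/\|v\|}\,y,y\rangle,\qquad k'(v,y)=-k(\bar v,y).
\]
Both flows conserve $\|y\|$ and satisfy $\dot v=O(\|y\|^2)$, with constants depending only on $a$ and $b$. The function $k$ is invariant under multiplying $v$ and $y_+$ by the same phase, and $k'$ under multiplying them by opposite phases. So $k$ conserves $\|v\|^2+\|y_+\|^2$, and $k'$ conserves $\|v\|^2-\|y_+\|^2$.

Suppose that $\|y\|$ is small and that $\|v\|$ is within $O(\|y\|^2)$ of $[a/2,b]$. Put $u=v/\|v\|$. By Gronwall's inequality, the time-one map $(v,y)\mapsto(v',y')$ of $k$ satisfies $y'=e^{iA_u}y+O(\|y\|^3)$. For $k'$ we have instead $y=e^{iA_{\bar u}}y'+O(\|y\|^3)$. The conservation laws and \eqref{eq:shift} give
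\[
\|v'\|^2=\|v\|^2-\|y_0\|^2+O(\|y\|^4)\quad\text{for }k,
\]
\[
\|v'\|^2=\|v\|^2-\|y'_0\|^2+O(\|y\|^4)\quad\text{for }k'.
\]

Let $U$ be a unitary operator on $Y$ that exchanges the summand $j=0$ with its orthogonal complement. It is the time-one map of a bounded quadratic Hamiltonian conserving $\|y\|$. Let $T$ be the time-one map of $k'$, followed by $U$, followed by the time-one map of $k$. Since $\|y'_0\|^2+\|(Uy')_0\|^2=\|y\|^2$, the map $T$ changes $\|v\|^2$ by
\[
-\|y\|^2+O(\|y\|^4)\qquad\text{whenever }a/2\le\|v\|\le b .
\]

Let $\varepsilon$ be small and $\|y\|\le\varepsilon$. Then $T$ lowers $\|v\|^2$ by at least $\|y\|^2/2$ on this shell, and it maps $\{\|v\|\le a/2\}$ into $\{\|v\|\le a\}$. So it preserves each of the conditions $\|v\|\le a$ and $\|v\|\le b$. Moreover, some power $T^M$ maps $\{\|v\|\le b,\ \varepsilon/20\le\|y\|\le\varepsilon\}$ into $\{\|v\|\le a\}$.

To handle smaller $y$, choose a function of $y$, supported in $\|y\|<\varepsilon/2$, whose time-one map $\psi$ translates the ball $\|y\|\le\varepsilon/20$ by a vector of length $\varepsilon/10$. Then $T^M\psi\,T^M$ satisfies (ii). All the Hamiltonians used satisfy (i).
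\end{proof}

A point of the unit ball need not be small in any prescribed summand of $\HH$. We therefore select the summand according to the point, using a conserved quantity.

\begin{proof}[Proof of Lemma~\ref{lem:squeeze}]
By scaling we may assume that $R=1$ and $\delta<1$. Write
\[
\HH=V\oplus Y_1\oplus Y_2\oplus\cdots,\qquad z=(v,y_1,y_2,\dots),
\]
with all summands infinite-dimensional. Let $\beta$ be a smooth function of $\|z\|$ that equals $1$ on $\bar B(5)$ and is supported in $\bar B(6)$.

\textbf{Step 1:} Given $a\in(0,1)$, we move $\bar B(1)$ into $\{\|v\|\le a,\ \sum\|y_n\|^2\le4\}$.

Apply Lemma~\ref{lem:cat} with the radii $(a/4,1)$ to get an \emph{odd list} of functions, and with the radii $(a,2)$ to get an \emph{even list}. Use the same $\varepsilon\le1$ for both. Let $g:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,\varepsilon/2]$ and to $1$ on $[\varepsilon,\infty)$. Put
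\[
\tau(z)=\sum_{n\ge1}n\,g(\|y_n\|).
\]
The sum is locally finite, so $\tau$ is smooth. Its flow multiplies each $y_n$ by a phase and is complete. The key property of $\tau$ is
\begin{equation}\label{eq:tau}
\tau(z)<n\quad\Longrightarrow\quad\|y_n\|<\varepsilon .
\end{equation}

Let $\chi_n$ be supported in $(n-\frac52,n-\frac12)$ and equal to $1$ near $[n-2,n-1]$. For indices of the same parity, the supports are disjoint. To each function $k$ of the odd list associate
\[
h(z)=\beta(z)\sum_{n\text{ odd}}\chi_n(\tau(z))\,k(v,y_n).
\]
Treat the even list in the same way, summing over even $n$.

The function $\kappa=\beta\,k(v,y_n)$ has a bounded vector field, and it commutes with $\tau$ by Lemma~\ref{lem:cat}(i). So, on the region where $\tau\in\operatorname{supp}\chi_n$, the flow of $h$ is that of $\kappa$ for time $t\chi_n(\tau)$ followed by that of $\tau$ for time $t\chi_n'(\tau)\kappa$. In particular the flow of $h$ is complete and conserves $\tau$.

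Run the odd flows and then the even flows, starting from $z\in\bar B(1)$. The value of $\tau$ lies in $\operatorname{supp}\chi_n$ for at most one odd and one even index $n$. For these indices, $\|y_n\|<\varepsilon$ throughout by \eqref{eq:tau}. All other norms $\|y_n\|$ stay constant. By Lemma~\ref{lem:cat}(i), we have $\|v\|\le2$ during the odd flows and $\|v\|\le4$ during the even ones. Thus $\sum\|y_n\|^2\le3$ and $\|z\|^2\le19$, so the trajectory never leaves the region where $\beta=1$.

Choose $n$ with $\tau\in[n-2,n-1]$. Near this value of $\tau$, the Hamiltonians of the parity of $n$ are just the functions $k(v,y_n)$. If $n$ is odd, the odd flows achieve $\|v\|\le a/4$, and the even flows then leave $\|v\|$ unchanged. If $n$ is even, the even flows start with $\|v\|\le2$ and achieve $\|v\|\le a$. This completes Step 1.

\textbf{Step 2:} Apply Lemma~\ref{lem:cat} with $(y_n)_n$ as the large variable, $v$ as the small variable, and radii $(\delta/4,2)$. Let $\varepsilon'\le\delta/4$ be an admissible value of the small parameter. Perform Step 1 with $a=\varepsilon'$, and then run the new list, multiplied by $\beta$. The trajectories again stay in $B(5)$. The resulting map $\sigma'$ sends $\bar B(1)$ into $B(\delta/2)$.

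Finally, compose $\sigma'$ with the time-one map of $\beta\ell$, where $\ell$ is the linear function generating translation by $-\sigma'(0)$. The composite fixes $0$ and maps $\bar B(1)$ into $B(\delta)$.
\end{proof}

\end{document}
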